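\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GIP}{\mathrm{GIP}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Group products from inner products: short and elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derksen, Lee, and Viola proved that $k$ number-on-forehead parties need
$(t\log H)/c^{k}$ bits of communication to multiply $k\times t$ elements
of $H=\SL(2,q)$, even to tell two given products apart with small
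advantage. We give a short, self-contained proof by reduction from
generalized inner product over $\F_q$. It uses identities between
$2\times2$ matrices, Cauchy--Schwarz, and the additive characters of
$\F_q$. It needs no representations of $H$, no quasirandomness, and no
boosting of uniformity.

Separately, we give a one-page proof of their boosting theorem, which
applies directly to $2$-uniform distributions over any quasirandom group.
\end{abstract}

\section{Introduction and our results}

Products of group elements owe much of their role in complexity theory to
two properties. They can simulate computation, as in the theorems of
Barrington \cite{Bar89} and of Ben-Or and Cleve \cite{BC92}. And they are
randomly self-reducible \cite{Bab87,Kil88}. In this paper we show that
these two properties also account for the best known lower bound on their
multiparty communication complexity.

We work in the number-on-forehead model \cite{CFL83}; see \cite{KN97} for
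an introduction. A $k\times t$ matrix $a$ over a group $H$ is shared among
$k$ parties so that row $i$ is hidden from Party $i$ only. The parties are
interested in the product of the entries taken column by column,
\[
\pi(a):=\prod_{j=1}^{t}a_{1j}\cdots a_{kj}.
\]

Miles and Viola \cite{MV13} met this problem in their work on
leakage-resilient circuits. For suitable groups, Barrington's theorem and
the bound of Babai, Nisan, and Szegedy \cite{BNS92} for generalized inner
product show that it takes $t/c^{k}$ bits. Miles and Viola asked for a
bound that increases with the size of $H$. Gowers and Viola \cite{GV19}
obtained $(t\log H)/c^{2^{k}}$ for $H=\SL(2,q)$, the group of $2\times2$
matrices over $\F_q$ with determinant $1$. Derksen and Viola \cite{DV23}
found a short proof of the two-party mixing result on which that bound
rests. Then Derksen, Lee, and Viola \cite{DLV24} reached
$(t\log H)/c^{k}$. We give a new proof of their main theorem, which we
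state with explicit constants.

\begin{thm}\label{thm:main}
Let $H=\SL(2,q)$ with $q\ge4$, and let $P\colon H^{k\times t}\to\{0,1\}$
be computed by a $k$-party number-on-forehead protocol that exchanges $b$
bits. Write $p_g:=\Pr[P(a)=1\mid\pi(a)=g]$, where $a$ is uniform. If
$t\ge6\cdot4^{k}$ then all $g,h\in H$ satisfy
\[
|p_g-p_h|\le2^{b}\cdot H^{-t/(6\cdot4^{k})}.
\]
\end{thm}

As $6\cdot4^k\le24^k$, this gives Theorem 1 in \cite{DLV24} with $c=24$.
The condition $q\ge4$ is left implicit there, and it is necessary. For
$q\in\{2,3\}$ the group has a cyclic quotient of order $q$, and two parties
can compute the image of $\pi(a)$ in it with a constant number of bits,
however large $t$ is.

The only earlier proof we know is the one in \cite{DLV24}. Following
\cite{GV19}, it uses the box norm to pass to a distribution over
$H^{2^{k}}$. It shows that every three coordinates of that distribution
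are uniform, and then boosts this to all $2^k$ coordinates by iterating a
flattening lemma. That lemma relies on non-abelian Fourier analysis over
powers of $H$, and is combined with a lower bound on the dimensions of the
representations of $H$.

We use none of this. Our starting point is the identity
\begin{equation}\label{eq:conj}
\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}U(z)
\begin{pmatrix}y^{-1}&0\\0&y\end{pmatrix}=U(y^{2}z),
\qquad\text{where }U(z):=\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\end{equation}
So conjugation multiplies field elements, while $U(z)U(z')=U(z+z')$ adds
them. This lets us write a generalized inner product over $\F_q$ as a
group product, at the cost of one column per monomial. By
self-reducibility, a protocol that separates the products $g$ and $gU(z)$
then correlates with generalized inner product, which the argument of
\cite{BNS92} rules out. Finally, any $g$ is turned into any $h$ by four
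elementary column operations.

The plan of combining an embedding of generalized inner product with
self-reducibility is the one behind the $t/c^k$ bound, cf.~\cite{MV13}.
Doing field arithmetic in an off-diagonal entry goes back to \cite{BC92},
and the bound of \cite{BNS92} was extended to $\F_q$ by Babai, Hayes, and
Kimmel \cite{BHK01}. Our contribution is to notice that, with
\eqref{eq:conj} in place of Barrington's theorem, this older plan already
yields the factor $\log H$. We prove all the ingredients in Sections
\ref{sec:prelim}--\ref{sec:main}.

\paragraph{Boosting uniformity.}
Although Theorem \ref{thm:main} no longer depends on it, the boosting
theorem in \cite{DLV24} is of interest in itself, and we shorten its proof
as well.

\begin{defn}[\cite{GV19,DLV24,Gow08}]
Call a distribution over a set $X$ \emph{$\epsilon$-uniform} if every
point has probability between $(1-\epsilon)/X$ and $(1+\epsilon)/X$. Call
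a distribution over $H^m$ \emph{$(\epsilon,n)$-uniform} if all its
marginals on $n$ coordinates are $\epsilon$-uniform, and
\emph{$n$-uniform} if this holds with $\epsilon=0$. Call $H$
\emph{$d$-quasirandom} if it has no non-trivial irreducible representation
of dimension less than $d$.
\end{defn}

\begin{thm}\label{thm:boost}
Let $H$ be a non-trivial finite group that is $d$-quasirandom with
$d\ge2$, and let $\ell:=\lceil24\log_{d}H\rceil$. If $p$ is $2$-uniform
over $H^{m}$, $m\ge2$, then convolving $m^{3\log_2\ell}$ or more copies of
$p$ gives an $H^{-m}$-uniform distribution. For $H=\SL(2,q)$ with $q\ge4$,
$m^{24}$ copies are enough.
\end{thm}

This includes Theorem 3 in \cite{DLV24}, which is about $3$-uniform
distributions over powers of $\SL(2,q)$. The extensions to $2$-uniformity
and to other groups are obtained there by first invoking
\cite{GV19,DV23}. Here they need no additional step. The proof is in
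Section \ref{sec:boost}, which is independent of the others.

\section{Preliminaries}\label{sec:prelim}

As in \cite{DLV24}, the name of a finite set also stands for its size, and
$c$ stands for absolute constants.

\paragraph{Characters.}
A character of $\F_q$ is a homomorphism $\psi$ from $(\F_q,+)$ to the
complex unit circle. There are $q$ of them, and the non-trivial ones have
mean $0$. Every $f\colon\F_q\to\mathbb{C}$ satisfies
\begin{equation}\label{eq:inv}
f(z)=\E_y f(y)+\sum_{\psi\ne1}\overline{\psi(z)}\cdot\E_{y}f(y)\psi(y),
\end{equation}
where $y$ is uniform in $\F_q$.

\paragraph{Cylinder intersections.}
A \emph{cylinder intersection} on $X_1\times\cdots\times X_k$ is a product
$C=C_1\cdots C_k$ of $\{0,1\}$-valued functions where $C_i$ does not
depend on the $i$-th argument. A function computed by a $b$-bit protocol
is a sum of at most $2^{b}$ cylinder intersections. There is one for each
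accepting transcript, with $C_i$ checking that Party $i$ acts as in that
transcript. We only consider deterministic protocols; the bounds carry
over to randomized ones by averaging.

The next lemma is the Cauchy--Schwarz argument of \cite{BNS92},
cf.~\cite{BHK01}. The weights $w_j$ are there for the induction.

\begin{lem}\label{lem:bns}
Let $x_1,\ldots,x_k$ be independent random vectors in $\F_q^{t}$, with
$x_k$ uniform, and let $x'$ be an independent copy of
$x=(x_1,\ldots,x_k)$. For every cylinder intersection $C$ on the support
of $x$, every character $\psi\ne1$, and every $w\in\F_q^{t}$,
\[
\Bigl|\E_{x}\,C(x)\,\psi\Bigl(\sum_{j}w_jx_{1j}\cdots x_{kj}\Bigr)\Bigr|^{2^{k-1}}
\le\Pr\Bigl[\,w_j\prod_{i<k}(x_{ij}-x'_{ij})=0\text{ for every }j\Bigr].
\]
\end{lem}

\begin{proof}
We induct on $k$. If $k=1$ then $C$ is constant, so the left side is $0$
when $w\ne0$ and at most $1$ when $w=0$.

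Let $k>1$, and let $\Delta$ be the absolute value of the expectation. As
$C_1$ does not depend on $x_1$, Cauchy--Schwarz gives
\begin{align*}
\Delta^{2}
&\le\E_{x_2,\ldots,x_k}\Bigl|\E_{x_1}\,C_2(x)\cdots C_k(x)\,
 \psi\Bigl(\sum_{j}w_jx_{1j}\cdots x_{kj}\Bigr)\Bigr|^{2}\\
&\le\E_{x_1,x'_1}\Bigl|\E_{x_2,\ldots,x_k}\,C'(x_2,\ldots,x_k)\,
 \psi\Bigl(\sum_{j}w_j(x_{1j}-x'_{1j})x_{2j}\cdots x_{kj}\Bigr)\Bigr|,
\end{align*}
where $C':=\prod_{i\ge2}C_i(x_1,\cdot)\,C_i(x'_1,\cdot)$. For fixed
$x_1,x'_1$ this is a cylinder intersection in $k-1$ arguments. Raise both
sides to the power $2^{k-2}$, move the power inside $\E_{x_1,x'_1}$ by
convexity, and apply the induction hypothesis with the weights
$w_j(x_{1j}-x'_{1j})$.
\end{proof}

\section{From inner products to group products}\label{sec:step}

This section handles two products that differ by one factor $U(z)$. The
group $H$, the protocol $P$, and the probabilities $p_g$ are those of
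Theorem \ref{thm:main}, and $k,t\ge2$.

\begin{thm}\label{thm:step}
For all $g,g'\in H$ and $z\in\F_q$ we have
$|p_{gU(z)g'}-p_{gg'}|\le2q\cdot2^{b}\cdot q^{-t/4^{k}}$.
\end{thm}

The generalized inner product of $x\in\F_q^{k\times t}$ is
$\GIP(x):=\sum_{j=1}^{t}x_{1j}\cdots x_{kj}$. Since \eqref{eq:conj} only
multiplies by squares, we use the following input distribution.

\begin{defn}\label{def:mu}
Let $S$ be the set of non-zero squares in $\F_q$. In a matrix $x\sim\mu$
the entries are independent. Those in row $k$ are uniform in $\F_q$. For
$i<k$, the entries $x_{i1},\ldots,x_{i,t-1}$ are uniform in $S$, and
$x_{it}=1$.
\end{defn}

The last monomial of $\GIP(x)$ is just $x_{kt}$, so $\GIP(x)$ is uniform
in $\F_q$. We need three claims. The first is the embedding.

\begin{claim}\label{claim:embed}
Let $g,g'\in H$. There is a map $x\mapsto a(x)$ from the support of $\mu$
to $H^{k\times t}$ such that row $i$ of $a(x)$ depends only on row $i$ of
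$x$, and $\pi(a(x))=g\,U(\GIP(x))\,g'$.
\end{claim}

\begin{proof}
Fix a square root of each $s\in S$, with $\sqrt1=1$, and let
$D(s):=\mathrm{diag}(\sqrt{s},1/\sqrt{s})$. By \eqref{eq:conj},
$D(s)U(z)D(s)^{-1}=U(sz)$. With the convention $x_{i0}=1$, set
\[
a_{ij}:=D(x_{i,j-1})^{-1}D(x_{ij})\quad\text{for }i<k,
\qquad a_{kj}:=U(x_{kj}).
\]
Let $D_j:=\prod_{i<k}D(x_{ij})$, so that $D_0=D_t=I$. Diagonal matrices
commute, so column $j$ multiplies to $D_{j-1}^{-1}D_jU(x_{kj})$.
Regrouping the factors,
\[
\pi(a)=\prod_{j=1}^{t}D_jU(x_{kj})D_j^{-1}
=\prod_{j=1}^{t}U(x_{1j}\cdots x_{kj})=U(\GIP(x)).
\]
Finally, replace $a_{11}$ with $ga_{11}$ and $a_{kt}$ with $a_{kt}g'$.
\end{proof}

The second is the self-reduction of \cite{Bab87,Kil88}. List the entries
of $a\in H^{k\times t}$ as $a_1,\ldots,a_N$, $N=kt$, in the order in which
they are multiplied. For $r=(r_1,\ldots,r_{N-1})\in H^{N-1}$ let $a^{r}$
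be the matrix with entries $r_{n-1}^{-1}a_nr_n$, where $r_0=r_N=I$.

\begin{claim}\label{claim:random}
For every $a$ we have $\E_{r}P(a^{r})=p_{\pi(a)}$, where $r$ is uniform.
\end{claim}

\begin{proof}
Inputs correspond bijectively to their sequences of $N$ prefix products.
The $n$-th prefix product of $a^r$ is $a_1\cdots a_nr_n$. These are
uniform and independent for $n<N$, and the last one is $\pi(a)$. So $a^r$
is uniform among the inputs with product $\pi(a)$.
\end{proof}

The third evaluates the bound in Lemma \ref{lem:bns} for $\mu$.

\begin{claim}\label{claim:disc}
$|\E_{x\sim\mu}\,C(x)\psi(\GIP(x))|\le q^{-t/4^{k}}$ for every cylinder
intersection $C$ in the rows of $x$ and every character $\psi\ne1$.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:bns} with all $w_j=1$. The condition on its right
side always holds for $j=t$. For the other $j$ it holds independently with
probability $\theta:=1-(1-1/S)^{k-1}$. So it is enough to show that
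$\theta\le q^{-1/2^{k}}$, for then we get the bound
\[
\theta^{(t-1)/2^{k-1}}\le q^{-2(t-1)/4^{k}}\le q^{-t/4^{k}}.
\]

Let $v:=\lfloor\log_2S\rfloor$. Since $S\ge(q-1)/2>1$, we have $v\ge1$ and
$q\le2S+1\le2^{v+2}-1\le e^{2v}$. In a $(k-1)\times v$ array of fair
coins, either every row contains a head or every column contains a tail.
Hence $(1-2^{-v})^{k-1}+(1-2^{-(k-1)})^{v}\ge1$, and
\[
\theta\le1-(1-2^{-v})^{k-1}\le(1-2^{-(k-1)})^{v}\le e^{-2v/2^{k}}
\le q^{-1/2^{k}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $f(z):=p_{gU(z)g'}$. Claims \ref{claim:embed} and \ref{claim:random}
give $f(\GIP(x))=\E_rP(a(x)^{r})$. Because $\GIP(x)$ is uniform under
$\mu$, for every character $\psi\ne1$ we have
\[
\E_{y}f(y)\psi(y)=\E_{r}\,\E_{x\sim\mu}\,P(a(x)^{r})\,\psi(\GIP(x)).
\]
Fix $r$. Row $i$ of $a(x)^{r}$ depends only on row $i$ of $x$, so
$x\mapsto P(a(x)^{r})$ is computed by a $b$-bit protocol and is a sum of
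at most $2^{b}$ cylinder intersections. By Claim \ref{claim:disc}, the
displayed quantity has absolute value at most $2^{b}q^{-t/4^{k}}$. By
\eqref{eq:inv}, both $f(z)$ and $f(0)$ are then within
$q\cdot2^{b}q^{-t/4^{k}}$ of the mean of $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

If $k=1$ the only party sees nothing and $P$ is constant. So let $k\ge2$.
Call $U(z)$ and its transpose $L(z)$ \emph{elementary}. We have
$L(z)=WU(-z)W^{-1}$ for
$W:=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)\in H$.
Theorem \ref{thm:step}, applied to the pair $(g,I)$ or $(gW,W^{-1})$,
shows that
\[
|p_{gE}-p_g|\le2q\cdot2^{b}\cdot q^{-t/4^{k}}
\]
for every $g\in H$ and every elementary $E$.

Every $M=\bigl(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\bigr)\in H$
is a product of at most four elementary matrices. Indeed, if $\gamma\ne0$
then
\[
M=U\Bigl(\frac{\alpha-1}{\gamma}\Bigr)\,L(\gamma)\,
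U\Bigl(\frac{\delta-1}{\gamma}\Bigr).
\]
If $\gamma=0$ then this formula applies to $ML(1)$, whose bottom-left
entry is $\delta\ne0$, and we append the factor $L(-1)$.

Taking $M=g^{-1}h$ and using the triangle inequality, we conclude that
\[
|p_g-p_h|\le8q\cdot2^{b}\cdot q^{-t/4^{k}}
\le2^{b}\cdot q^{-t/(2\cdot4^{k})}
\le2^{b}\cdot H^{-t/(6\cdot4^{k})}.
\]
The second inequality holds because $8q\le q^{3}\le q^{t/(2\cdot4^k)}$,
and the third because $H\le q^{3}$. \qed

\section{Boosting uniformity}\label{sec:boost}

Here we prove Theorem \ref{thm:boost}. We keep the outline of
\cite{DLV24}: each round of convolutions multiplies the number of uniform
coordinates by a constant, because a tensor product of many non-trivial
representations has large dimension. The new step is to sort the tensor
factors by dimension and play the large ones against the small ones. This
bounds all the Fourier coefficients at once, and replaces the repeated
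flattening.

\begin{lem}\label{lem:round}
Let $H,d,\ell$ be as in Theorem \ref{thm:boost}, and let
$2\le n<m\le3n/2$. If $p$ is $(H^{-n},n)$-uniform over $H^{m}$ then its
$\ell$-fold convolution $p^{*\ell}$ is $H^{-m}$-uniform.
\end{lem}

We use these textbook facts \cite{Ser77} about the irreducible unitary
representations (irreps) $\rho$ of a finite group $G$ and their dimensions
$d_\rho$. Under the uniform distribution the entries of $\rho$ are
orthogonal, have mean square $1/d_\rho$, and have mean $0$ if $\rho\ne1$
(Schur orthogonality). We have $\sum_\rho d_\rho^2=G$. For a distribution
$p$, writing $M_\rho:=\E_{x\sim p}\,\rho(x)$, Fourier inversion gives
\begin{equation}\label{eq:nonab}
G\cdot p^{*\ell}(x)-1=\sum_{\rho\ne1}d_\rho\tr\bigl(M_\rho^{\ell}\rho(x)^{-1}\bigr).
\end{equation}
Finally, the irreps of $H^m$ are exactly the tensor products of $m$ irreps
of $H$.

\begin{proof}[Proof of Lemma \ref{lem:round}]
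It is enough to show that $M_\rho$ has operator norm at most $d^{-m/12}$
for every irrep $\rho\ne1$ of $G=H^m$. Then \eqref{eq:nonab} has absolute
value at most $\sum_\rho d_\rho^{2}\,d^{-\ell m/12}\le H^{m}H^{-2m}$.

Reorder the coordinates so that the dimensions of the factors of $\rho$
are non-increasing. Write $x=(y,z)\in H^{n}\times H^{m-n}$ and
$\rho(x)=\alpha(y)\otimes\beta(z)$. As $d\ge2$, the irrep $\alpha$ is
non-trivial. All expectations below are over $(y,z)\sim p$.

If $\beta$ is trivial then $M_\rho=\E\,\alpha(y)$. This would vanish for
uniform $y$. Since $y$ is $H^{-n}$-uniform, its norm is at most
$H^{-n}\le d^{-m/12}$.

Otherwise, all $n$ factors of $\alpha$ have dimension at least $d$. Match
the $m-n$ factors of $\beta$ with distinct factors of $\alpha$, which are
at least as large. This leaves $2n-m\ge m/3$ factors unmatched, so
$d_\alpha/d_\beta\ge d^{m/3}$.

Let $F(y)=\sum_{i,j}\lambda_{ij}\alpha(y)_{ij}$ where
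$\sum_{i,j}|\lambda_{ij}|^2=1$. By Schur orthogonality and the
$H^{-n}$-uniformity of $y$, we have
$\E|F(y)|^{2}\le(1+H^{-n})/d_\alpha\le5/(4d_\alpha)$. For any function
$\phi$, applying Cauchy--Schwarz to $\E\,F(y)\phi(z)$ and maximizing over
$\lambda$ gives
\[
\sum_{i,j}\bigl|\E\,\alpha(y)_{ij}\phi(z)\bigr|^{2}
\le\frac{5}{4d_\alpha}\,\E|\phi(z)|^{2}.
\]
Sum this over the entries $\phi$ of the unitary matrix $\beta$, whose
squared absolute values add up to $d_\beta$. The left side becomes the
squared Frobenius norm of $M_\rho$. So the squared operator norm is at most
\[
\frac{5d_\beta}{4d_\alpha}\le\frac54\,d^{-m/3}\le d^{-m/6},
\]
where the last step uses $d\ge2$ and $m\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boost}]
Let $2\le n<m$ and $n':=\min(m,\lfloor3n/2\rfloor)$. Taking marginals
commutes with convolution. So by Lemma \ref{lem:round}, applied to each
set of $n'$ coordinates, the $\ell$-fold convolution of an
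$(H^{-n},n)$-uniform distribution is $(H^{-n'},n')$-uniform. Start from
$n=2$ and repeat. Since $\lfloor3n/2\rfloor\ge4n/3$, we reach $m$ within
$3\log_2m$ rounds, which use at most $\ell^{3\log_2m}=m^{3\log_2\ell}$
copies of $p$. Further copies only average translates of the distribution,
and so keep it $H^{-m}$-uniform.

For $q\ge4$, the character table of $\SL(2,q)$ \cite[\S38]{Dor71} shows
that it is $d$-quasirandom with $d=\lceil(q-1)/2\rceil\ge2$. Then
$H\le q^{3}\le(2d+1)^3\le d^{9}$, so $\ell\le216$ and $3\log_2\ell\le24$.
\end{proof}

\begin{thebibliography}{BHK01}

\bibitem[Bab87]{Bab87}
L.~Babai. Random oracles separate PSPACE from the polynomial-time
hierarchy. \emph{Inform. Process. Lett.}, 26(1):51--53, 1987.

\bibitem[Bar89]{Bar89}
D.~A.~Barrington. Bounded-width polynomial-size branching programs
recognize exactly those languages in $\mathrm{NC}^1$.
\emph{J. Comput. System Sci.}, 38(1):150--164, 1989.

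\bibitem[BC92]{BC92}
M.~Ben-Or and R.~Cleve. Computing algebraic formulas using a constant
number of registers. \emph{SIAM J. Comput.}, 21(1):54--58, 1992.

\bibitem[BHK01]{BHK01}
L.~Babai, T.~P.~Hayes, and P.~G.~Kimmel. The cost of the missing bit:
communication complexity with help. \emph{Combinatorica}, 21(4):455--488,
2001.

\bibitem[BNS92]{BNS92}
L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols, pseudorandom
generators for logspace, and time-space trade-offs.
\emph{J. Comput. System Sci.}, 45(2):204--232, 1992.

\bibitem[CFL83]{CFL83}
A.~K.~Chandra, M.~L.~Furst, and R.~J.~Lipton. Multi-party protocols. In
\emph{STOC}, 1983.

\bibitem[DLV24]{DLV24}
H.~Derksen, C.~H.~Lee, and E.~Viola. Boosting uniformity in quasirandom
groups: fast and simple. In \emph{FOCS}, 2024. arXiv:2409.06932.

\bibitem[Dor71]{Dor71}
L.~Dornhoff. \emph{Group Representation Theory, Part A}. Marcel Dekker,
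1971.

\bibitem[DV23]{DV23}
H.~Derksen and E.~Viola. Quasirandom groups enjoy interleaved mixing.
\emph{Discrete Analysis}, 2023:14. arXiv:2206.10603.

\bibitem[Gow08]{Gow08}
W.~T.~Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.},
17(3):363--387, 2008.

\bibitem[GV19]{GV19}
W.~T.~Gowers and E.~Viola. Interleaved group products.
\emph{SIAM J. Comput.}, 48(2):554--580, 2019. arXiv:1804.09787.

\bibitem[Kil88]{Kil88}
J.~Kilian. Founding cryptography on oblivious transfer. In \emph{STOC},
1988.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge
University Press, 1997.

\bibitem[MV13]{MV13}
E.~Miles and E.~Viola. Shielding circuits with groups. In \emph{STOC},
2013.

\bibitem[Ser77]{Ser77}
J.-P.~Serre. \emph{Linear Representations of Finite Groups}. Springer,
1977.

\end{thebibliography}

\end{document}
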